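# Actions of Classical Groups on Projective Manifolds and the Killing Form

Claude

*Autonomous unpublished manuscript*

Let $G$ be a simple, simply connected complex algebraic group, and write $r_G$ for the least codimension of a proper parabolic subgroup. Which smooth projective varieties $X$ carry a non trivial action of $G$? There are none of dimension less than $r_G$, and those of dimension $r_G$ are flag varieties ([An], (3.1)). The first substantial case is therefore $\dim X=r_G+1$.

For $G=SL(n)$ this case was settled by Mabuchi [Ma2], starting from Dynkin's results on subgroups. Andreatta ([An], Theorem (4.1)) treated all the classical groups by means of the Minimal Model Program. His proof uses extremal contractions, a structure theorem for cones, the homogeneous bundles of rank two on projective spaces and quadrics, and the characterization of these varieties by their ample divisors. Watanabe [Wa] later dealt with the exceptional groups. The case of $SL(n)$ was taken up again by Cantat and Zeghib ([C-Z], §3), for compact complex manifolds, through the theory of almost homogeneous spaces. One can also approach the problem through Ahiezer's classification of completions by homogeneous divisors [Ah], or through the tables of small orbits and reductive subgroups in [K-R-Z].

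We give a short proof of Andreatta's theorem which needs none of these results; see the theorem (4.1). The only classification it uses is that of parabolic subgroups. After the fixed points are blown up, $X$ is either a product or is determined by the isotropy group $H$ of its open orbit. If $H$ is not reductive, it lies in a parabolic subgroup with codimension at most one, and is found at once. If $H$ is reductive, the Killing form gives
$$\dim G\le n(n+1)/2,\qquad n=\dim X .$$
Every classical group with $r_G=n-1$ satisfies the opposite inequality, and equality forces the pair $\mathfrak{so}_n\subset\mathfrak{so}_{n+1}$.

The plan of finding first the isotropy groups and then the completions is Mabuchi's. The lemmas of section 2 are known, and we prove them again. The lemma (2.1) starts with an argument of Nakano ([Na]; see also [An], (2.3)), the lemma (2.2) is a form of [An], (4.2), and the lemma (2.3) goes back to [Ma1]. The inequality above, with its equality case, is the algebraic form of the classical bound for the isometry group of a Riemannian manifold ([Kob], II.3). A unitary analogue of the bound, and the fibration of an orbit in curves over $G/P$, appear in [C-Z]. The simplification consists in observing that these elementary arguments suffice for the three series at once.

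The statement in [An] needs two small corrections (we refer throughout to the arXiv version). The Lagrangian Grassmannian of $Sp(6)$ must be added to the list. Also, the action is unique only up to automorphisms of $G$, with two more exceptions than are stated there. The theorem (4.1) includes these corrections.

## 1. Definitions and preliminaries.

We work over $\mathbf C$, and $\mathbf P(E)$ denotes the space of lines in $E$. From now on $G$ is one of the groups
$$SL(n)\ \ (n\ge2),\qquad Sp(n)\ \ (n\ge4\text{ even}),\qquad Spin(n+1)\ \ (n\ge6),$$
and $V$ is its standard representation, of dimension $n$, $n$, $n+1$ respectively.

We use the basic theory of linear algebraic groups (complete reducibility, root subgroups, parabolic subgroups; see [Hu] and [F-H]) and two facts from algebraic geometry. A rational map from a smooth variety to a projective variety is regular outside a closed subset of codimension at least two. A bijective morphism from an irreducible variety onto a smooth variety is an isomorphism (Zariski's main theorem).

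**Definition (1.1).** A *$G$-manifold* is a smooth connected projective variety of dimension $n$ with a non trivial regular action of $G$.

**Lemma (1.2).** *We have $r_G=n-1$. Up to automorphisms of $G$, the flag varieties of dimension $n-1$ are*

- *$\mathbf P^{n-1}=\mathbf P(V)$, for $SL(n)$ and $Sp(n)$;*
- *the quadric $\mathbf Q^{n-1}$, for $Spin(n+1)$ and for $Sp(4)\simeq Spin(5)$.*

*The flag varieties of dimension $n$ are $SL(3)/B$ and $Sp(4)/B$, where $B$ is a Borel subgroup, the Grassmannian $Gr(2,4)\simeq\mathbf Q^4$ of $SL(4)$, the Lagrangian Grassmannian $LG(3,6)$ of $Sp(6)$, and the spinor variety $OG(3,7)\simeq \mathbf Q^6$ of $Spin(7)$.*

**Proof.** A maximal parabolic subgroup is the stabilizer of a $k$-dimensional subspace of $V$, which is isotropic when $G$ is symplectic or orthogonal.

For $SL(n)$ the codimension is $k(n-k)$. This equals $n-1$ for $k=1$ and $k=n-1$, two cases exchanged by $g\mapsto{}^tg^{-1}$. Otherwise it exceeds $n$, except for $Gr(2,4)$.

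For both the other series the codimension is
$$d_k=k(2n+1-3k)/2,\qquad 1\le k\le (n+1)/2 .$$
This is concave in $k$, with $d_1=n-1$ and $d_2=2n-5$. The last value is $n(n+2)/8$ for even $n$ and $(n^2-1)/8$ for odd $n$. Hence $d_k>n$ when $k\ge2$ and $n\ge8$. For $n=4,6,7$ the sequences are $(3,3)$, $(5,7,6)$ and $(6,9,9,6)$. For $n=7$, the value $k=1$ and the two families with $k=4$ give three quadrics, which are permuted by triality.

A non maximal parabolic subgroup of codimension at most $n$ lies in at least two maximal ones, each of codimension $n-1$. So $G$ is $SL(n)$ with $n\ge3$, or $Sp(4)$, or $Spin(8)$. The intersection of two such subgroups containing $B$ has codimension $2n-3$, $4$, $9$ respectively. Only $SL(3)/B$ and $Sp(4)/B$ remain. ∎

**Remark (1.2.1).** A non empty projective variety with a $G$-action contains a closed orbit, which is a point or a flag variety. Thus *if it has dimension at most $n-2$, it contains a fixed point.*

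**Example (1.3).** Let $Y=G/P$ have dimension $n-1$. Then $P$ is maximal and corresponds to one simple root $\alpha$. Its characters are the powers of the fundamental weight $\omega:P\to\mathbf C^*$. The group $\ker\omega$ is generated by the root subgroup $U_\alpha$ and the subgroups $S_\beta=\langle U_\beta,U_{-\beta}\rangle\simeq SL(2)$, where $\beta\ne\alpha$ is a simple root.

For $m\ge1$ let $P$ act on $\mathbf P^1$ through multiplication by $\omega^m$, and put
$$Y_m=G\times_P\mathbf P^1=\mathbf P(\mathcal O_Y(m)\oplus\mathcal O_Y).$$
This $G$-manifold has three orbits: the open orbit $G/\ker\omega^m$, and two sections with normal bundles $\mathcal O_Y(m)$ and $\mathcal O_Y(-m)$. If $Y=\mathbf P(E)$ for a representation $E$, then $Y_1$ is the blow-up of $\mathbf P(E\oplus\mathbf C)$ at the fixed point $[0:1]$.

**Example (1.4).** Suppose that $G\simeq Spin(W,q)$ with $\dim W=n+1$. This happens exactly for $Spin(n+1)$, with $W=V$; for $SL(2)$, with $W=S^2V$; and for $Sp(4)$, with $W\subset\Lambda^2V$. We then have the two $G$-manifolds
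$$\mathbf Q_W=\{q(w)=t^2\}\subset\mathbf P(W\oplus\mathbf C)\qquad\text{and}\qquad\mathbf P(W).$$
Each has two orbits. The closed one is the quadric $\{q=0\}\subset \mathbf P(W)$, and its normal bundle is ample. If $q(w)=1$, the open orbits are $G/G_w$ and $G/G_{[w]}$ respectively. Here $G_w\simeq Spin(n)$ is connected and has index two in the stabilizer $G_{[w]}$ of the line $\mathbf Cw$. For $n=2$ the quadric $\mathbf Q_W$ is $\mathbf P^1\times\mathbf P^1$ with the diagonal action.

## 2. Fixed points, and manifolds without them.

**Lemma (2.1).** *A $G$-manifold $X$ has finitely many fixed points, and for each of them $\mathbf P(T_xX)$ is a single orbit. In particular, blowing them all up gives a $G$-manifold without fixed points.*

**Proof.** Let $x$ be fixed, with maximal ideal $m_x\subset\mathcal O_{X,x}$. Suppose that $G$ acts trivially on $T_xX$. Then it acts trivially on every $m_x^k/m_x^{k+1}$, and by complete reducibility on every $\mathcal O_{X,x}/m_x^k$. So it acts trivially on $\mathcal O_{X,x}$ and on $X$, a contradiction.

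Thus $T_xX$ contains a non trivial irreducible submodule $E$. There is no fixed point in $\mathbf P(E)$, so a closed orbit in $\mathbf P(E)$ has dimension at least $n-1$. Hence $E=T_xX$ and this orbit is the whole of $\mathbf P(E)$. Finally, the tangent space at $x$ to the fixed locus lies in $E^G=0$, so $x$ is isolated in that locus. ∎

**Lemma (2.2).** *An equivariant birational map between two $G$-manifolds without fixed points is an isomorphism.*

**Proof.** The indeterminacy loci of the map and of its inverse are closed, $G$-stable and of dimension at most $n-2$. They are empty by (1.2.1). ∎

**Lemma (2.3).** *A $G$-manifold $X$ with no fixed point and no open orbit is $G$-isomorphic to $Y\times R$, where $Y$ is a flag variety of dimension $n-1$ and $R$ is a smooth projective curve with trivial action.*

**Proof.** The boundary of any orbit has dimension at most $n-2$, so it is empty by (1.2.1). Hence every orbit is a flag variety of dimension $n-1$.

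Let $P_1,\dots,P_s$ be the parabolic subgroups of codimension $n-1$ containing a given Borel subgroup, and let $R_i$ be the reduced fixed locus of $P_i$ in $X$. The orbit $G/P_i$ has exactly one point fixed by $P_i$, and none fixed by $P_j$ for $j\ne i$. Therefore the morphisms
$$G/P_i\times R_i\longrightarrow X,\qquad (gP_i,x)\mapsto gx,$$
are injective, and their images are closed and partition $X$. As $X$ is connected, one of them is bijective. Being proper, it is a homeomorphism, so its source is irreducible and it is an isomorphism. In particular $R_i$ is a smooth connected curve. ∎

## 3. Subgroups of codimension $n$.

In this section $H\subset G$ is a closed subgroup of codimension $n$, not necessarily connected.

**Proposition (3.1).** *If $H$ is not reductive, then either $H$ is parabolic or $H=\ker\omega^m$, for some $P$ and $m$ as in (1.3).*

**Proof.** Let $U\ne1$ be the unipotent radical of $H$. Its space of fixed vectors $V^U$ is $H$-stable, non zero and different from $V$. If $G$ is symplectic or orthogonal, the non zero $U$-module $(V^U)^\perp$ also has a non zero fixed vector, so $V^U\cap(V^U)^\perp$ is a non zero, isotropic, $H$-stable subspace. In all cases, then, $H$ lies in a proper parabolic subgroup $P$.

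Assume that $H$ is not parabolic. Since $P$ is connected, $\dim H<\dim P$. By (1.2), $P$ has codimension $n-1$ and $C=P/H$ is a smooth curve. It suffices to show that $\ker\omega\subset H$, for then $\omega(H)$ is a finite subgroup of $\mathbf C^*$. If $G=SL(2)$ this is clear, since $\ker\omega=U$. So let $G$ have rank at least two.

The curve $C$ is not complete, since $G/H$ is not. It is rational, since it is dominated by the rational variety $P$, and it has infinitely many automorphisms. Thus $C$ is $\mathbf C$ or $\mathbf C^*$, and $\mathrm{Aut}(C)$ is solvable. The kernel $K\subset H$ of the action of $P$ on $C$ therefore contains the perfect groups $S_\beta$, $\beta\ne\alpha$.

Choose $\beta$ adjacent to $\alpha$ in the Dynkin diagram. The diagonal torus of $S_\beta$ acts on $U_\alpha$ by a non trivial character. So each element of $U_\alpha$ is the commutator of an element of $K$ and an element of $U_\alpha$. As $K$ is normal in $P$, it contains $U_\alpha$, and hence $\ker\omega$. ∎

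**Proposition (3.2).** *If $H$ is reductive, then there is an isomorphism $G\simeq Spin(W,q)$, with $\dim W=n+1$, under which $H$ is $G_w$ or $G_{[w]}$ for some $w$ with $q(w)=1$.*

**Proof.** Let $\kappa$ be the Killing form of $\mathfrak g$. The Lie algebra $\mathfrak h$ is the complexification of the Lie algebra of a compact subgroup, on which $\kappa$ is negative definite. So $\kappa$ is non degenerate on $\mathfrak h$, and
$$\mathfrak g=\mathfrak h\oplus\mathfrak m,\qquad\mathfrak m=\mathfrak h^\perp,\qquad\dim\mathfrak m=n.$$
The adjoint action gives a homomorphism $\mathfrak h\to\mathfrak{so}(\mathfrak m,\kappa)$. Its kernel is an ideal of $\mathfrak h$ commuting with $\mathfrak m$. It is therefore a proper ideal of $\mathfrak g$, hence zero. Thus
$$\dim G\le n+n(n-1)/2=n(n+1)/2 .$$
Now $SL(2)$, $Sp(n)$ and $Spin(n+1)$ have dimension exactly $n(n+1)/2$, while $SL(n)$ has larger dimension for $n\ge3$. It follows that $\mathfrak h=\mathfrak{so}(\mathfrak m)$ and that $n\neq3$.

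The alternating form $\kappa([x,y],z)$ on $\mathfrak m$ is invariant under $\mathfrak h$, hence under $SO(\mathfrak m)$. It must vanish. This is clear for $n=2$. For $n\ge4$, its value on three vectors of an orthonormal basis changes sign under the rotation which reverses one of them and a fourth basis vector. So $[\mathfrak m,\mathfrak m]\subset\mathfrak h$.

A choice of orthonormal basis now identifies $\mathfrak g$ with $\mathfrak{so}_n\oplus\mathbf C^n$, in such a way that the brackets $[\mathfrak h,\mathfrak h]$ and $[\mathfrak h,\mathfrak m]$ and the form $\kappa|_{\mathfrak m}$ are the standard ones. These brackets determine $\kappa|_{\mathfrak h}$. The remaining brackets are then determined by
$$\kappa(a,[x,y])=\kappa([a,x],y),\qquad a\in\mathfrak h,\quad x,y\in\mathfrak m .$$
So up to isomorphism the pair $(\mathfrak g,\mathfrak h)$ depends only on $n$. Since $\mathfrak{so}_{n+1}$ is simple for $n\ne3$, the same argument applies to $(\mathfrak{so}_{n+1},\mathfrak{so}_n)$, and the two pairs are isomorphic.

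As $G$ is simply connected, we obtain an isomorphism $G\simeq Spin(W,q)$ which carries the identity component of $H$ to $G_w$. The group $H$ normalizes $G_w$, so it preserves the space $\mathbf Cw$ of vectors fixed by $G_w$. Hence $G_w\subset H\subset G_{[w]}$, and $G_w$ has index two in $G_{[w]}$. ∎

## 4. The classification.

In the statement $R$ is an arbitrary smooth connected projective curve with trivial action, and $m$ is an arbitrary positive integer. The other actions are those of section 1.

**Theorem (4.1).** *Let $X$ be a smooth connected projective variety of dimension $n$ with a non trivial regular action of $G$. After composing the action with an automorphism of $G$, the variety $X$ is $G$-isomorphic to one of the following.*

*For $G=SL(n)$:*

1. *$\mathbf P^n=\mathbf P(V\oplus\mathbf C)$;*
2. *$\mathbf P^{n-1}\times R$;*
3. *$\mathbf P(\mathcal O_{\mathbf P^{n-1}}(m)\oplus\mathcal O_{\mathbf P^{n-1}})$;*
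4. *when $n=2$, also $\mathbf P^1\times\mathbf P^1$ with the diagonal action and $\mathbf P^2=\mathbf P(S^2V)$;*
5. *when $n=3$, also $SL(3)/B=\mathbf P(T_{\mathbf P^2})$;*
6. *when $n=4$, also $Gr(2,4)\simeq\mathbf Q^4$.*

*For $G=Sp(n)$:*

1. *$\mathbf P^n=\mathbf P(V\oplus\mathbf C)$;*
2. *$\mathbf P^{n-1}\times R$;*
3. *$\mathbf P(\mathcal O_{\mathbf P^{n-1}}(m)\oplus\mathcal O_{\mathbf P^{n-1}})$;*
4. *when $n=4$, also $\mathbf Q^4=\mathbf Q_W$, $\mathbf P^4=\mathbf P(W)$, $Sp(4)/B$, $\mathbf Q^3\times R$ and $\mathbf P(\mathcal O_{\mathbf Q^3}(m)\oplus\mathcal O_{\mathbf Q^3})$;*
5. *when $n=6$, also $LG(3,6)$.*

*For $G=Spin(n+1)$, $n\ge6$:*

1. *$\mathbf P^n=\mathbf P(V)$;*
2. *$\mathbf Q^n=\mathbf Q_V$;*
3. *$\mathbf Q^{n-1}\times R$;*
4. *$\mathbf P(\mathcal O_{\mathbf Q^{n-1}}(m)\oplus\mathcal O_{\mathbf Q^{n-1}})$;*
5. *when $n=6$, also $OG(3,7)\simeq\mathbf Q^6$.*

*Up to automorphisms of $X$ and of $G$, each of these varieties has only one non trivial action of $G$, with four exceptions, in which it has exactly two: $\mathbf P^2$ and $\mathbf P^1\times\mathbf P^1$ for $SL(2)$, $\mathbf P^4$ for $Sp(4)$, and $\mathbf Q^6$ for $Spin(7)$.*

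**Proof.** We obtain the list in the first two steps, and count the actions in the third.

*Step 1. $X$ has no fixed point.* If there is no open orbit, then $X\simeq Y\times R$ by (2.3). Otherwise let $G/H$ be the open orbit. If $H$ is parabolic, then $X=G/H$. If not, (3.1) and (3.2) show that $G/H$ is also the open orbit of one of the $G$-manifolds $Y_m$, $\mathbf Q_W$, $\mathbf P(W)$. These have no fixed points, so $X$ is $G$-isomorphic to that manifold by (2.2). Thus $X$ is one of
$$Y\times R,\qquad Y_m,\qquad \mathbf Q_W,\qquad\mathbf P(W),\qquad\text{a flag variety of dimension }n. \tag{$*$}$$
By (1.2) and (1.4), these are exactly the entries of the theorem other than $\mathbf P(V\oplus\mathbf C)$.

*Step 2. $X$ has a fixed point.* Let $\tilde X$ be the blow-up of all the fixed points. By (2.1) it belongs to the list $(*)$, and each fixed point $x$ gives an orbit $\mathbf P(T_xX)\subset\tilde X$ with normal bundle $\mathcal O(-1)$. In $(*)$, the only orbit of codimension one with negative normal bundle is the section of $Y_m$ with normal bundle $\mathcal O_Y(-m)$.

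Hence there is exactly one fixed point $x$, and $\tilde X=Y_1$ with $Y=\mathbf P(E)$, $E=T_xX$. The smooth varieties $X$ and $\mathbf P(E\oplus\mathbf C)$ are obtained from $Y_1$ by contracting the same divisor to a point, so they are $G$-isomorphic. By (1.2), $G$ is $SL(n)$ or $Sp(n)$, and $E=V$ up to an automorphism of $G$.

*Step 3. Uniqueness of the action.* We must find when two entries for the same group are isomorphic as varieties.

The entries of Picard number one are $\mathbf P^n$, $\mathbf Q^n$ and $LG(3,6)$. They are distinguished by their Fano indices $n+1$, $n$ and $4$. The space $\mathbf P^n$ occurs twice for $SL(2)$ and for $Sp(4)$, once with and once without a fixed point. The quadric $\mathbf Q^6$ occurs twice for $Spin(7)$, and only one of the two actions is transitive. There are no other repetitions among these entries.

The remaining entries have no fixed points. If a prime divisor on one of them is not $G$-stable, its translates have empty intersection by (1.2.1), so it is nef. A prime divisor which is not nef is therefore an orbit with negative normal bundle. Thus $Y_m$ has exactly one such divisor, from which one recovers $Y$ and $m$, and the other entries have none.

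We are left with the products, the varieties $G/B$ for $n=3,4$, and $\mathbf Q_W$ for $n=2$. If $n\ge3$, every morphism from $Y$ to a curve is constant. So isomorphisms between products $Y\times R$ respect the projections to the curves, and the product determines $Y$ and $R$. For the same reason any action of $G$ on $Y\times R$ descends to $R$, where it is trivial by (1.2). Hence $G/B$ is not such a product.

If $n=2$, the surface $\mathbf P^1\times R$ determines $R$. The only repetition is $\mathbf P^1\times\mathbf P^1$, which occurs once with and once without an open orbit. ∎

**Remark (4.2).** The varieties $LG(3,6)$ and $OG(3,7)$ both come from the value $d_3=6$ for $n=6$ in the proof of (1.2). The first is absent from the list in [An], and the second gives an action of $Spin(7)$ on $\mathbf Q^6$ which is not recorded there. The second action of $Sp(4)$ on $\mathbf P^4$ appears in the proof in [An], but not in the statement.
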